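\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmi}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathscr W}
\newcommand{\cP}{\mathscr P}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hyp}{hyp}

\title{Fundamental classes for morphisms of finite Tor-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'eglise attached to every oriented motivic ring spectrum a system of fundamental classes for global complete intersection morphisms. We determine exactly when it extends to morphisms of finite Tor-dimension: the formal group law must be multiplicative and periodic. It extends to the Gorenstein ones if and only if the law is Abel's and has invertible discriminant. The extensions are unique and stable under Tor-independent base change. We work with noetherian schemes having an ample family of line bundles, without a base field and without inverting any prime. As a consequence, Chow groups and \'etale Borel--Moore homology have no contravariance for Gorenstein morphisms of finite Tor-dimension extending the usual one, even with rational coefficients.
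\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Beyond complete intersections.}
Let $(\E,c)$ be an absolute oriented ring spectrum. The main theorem of \cite{Deg} assigns to each global complete intersection (gci) morphism $f:X\to S$ of relative dimension $d$ a class
$$\eta_f\in\E^{BM}_{2d,d}(X/S).$$
These classes form a \emph{system}, which means that $\eta_{fg}=\eta_g.\eta_f$. They make Borel--Moore homology contravariant for gci morphisms.

In \'etale cohomology and in Chow theory, flat morphisms have fundamental classes too. In \cite[Rem.~3.3.5]{Deg}, D\'eglise names morphisms of finite Tor-dimension as the common generalization and as the probable limit of the theory, and observes that his method does not reach them. This paper decides for which $(\E,c)$ that limit is attained.

\bigskip
\noindent\textbf{Perfect morphisms.}
Call a separated morphism of finite type \emph{perfect} if it has finite Tor-dimension. Call a perfect morphism \emph{Cohen--Macaulay} (resp.\ \emph{Gorenstein}) of relative dimension $d$ if its relative dualizing complex is a sheaf (resp.\ an invertible sheaf) placed in degree $-d$. Thus
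$$\text{gci}\subset\text{Gorenstein}\subset\text{Cohen--Macaulay}\subset\text{perfect}.$$
A general perfect morphism, such as the inclusion in $\AA^3$ of the union of a plane and a transversal line, has no relative dimension. This is why degrees are normalized in (iv) below.

We fix a base $B$, and consider $B$-schemes with an ample family of line bundles. Let
$$F(x,y)=x+y+\sum_{i,j\geq1}a_{ij}x^iy^j$$
be the formal group law of $(\E,c)$, with coefficients in $\E^{**}(B)$.

\begin{thmi}[see \ref{num:end}]\label{thmi:CM}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $F(x,y)=x+y-\beta xy$ with $\beta$ invertible.
\item[(ii)] The system $\eta_f$ extends to Cohen--Macaulay morphisms.
\item[(iii)] The contravariance of $X\mapsto\E^{BM}_{**}(X/B)$ for gci morphisms extends to Cohen--Macaulay morphisms.
\item[(iv)] For some unit $u\in\E^{-2,-1}(B)$, the system $u^{-d}\eta_f$ extends to all perfect morphisms.
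\end{enumerate}
When they hold, one can take $u=\beta$, and the three extensions are then unique. The classes $\kappa_f\in\E^{BM}_{0,0}(X/S)$ of perfect morphisms $f:X\to S$ have the following properties.
\begin{enumerate}
\item \emph{Normalization}.-- The class of a perfect closed immersion $Z\to X$ is the image of $[\cO_Z]$ under the map $K_0^Z(X)\to\E^{0,0}_Z(X)$ of Proposition~\ref{prop:theta}.
\item \emph{Base change}.-- If $\varphi:T\to S$ is Tor-independent of $f$, then $\varphi^*\kappa_f=\kappa_{f\times_ST}$.
\item \emph{Excess intersection}.-- More generally, if $f\times_ST$ is perfect and the sheaves $\mathcal T_j=\mathcal Tor_j^S(\cO_X,\cO_T)$ have finite Tor-dimension on $X\times_ST$, then
$$\varphi^*\kappa_f=\theta\Big(\sum_j(-1)^j[\mathcal T_j]\Big).\kappa_{f\times_ST},$$
where $\theta:K_0\to\E^{0,0}$ is the map of (1) without supports.
\end{enumerate}
\end{thmi}

Conditions (ii) and (iv) ask only for associativity, and (iii) only for a functor with values in abelian groups. Homogeneity and base change are consequences.

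\bigskip
\noindent\textbf{Gorenstein morphisms.}
One may hope to keep more theories by staying closer to complete intersections. The answer involves Abel's formal group law \cite{BK}, which is defined by the vanishing of $a_{ij}$ for $i,j\geq2$. Rationally, its exponential is $(e^{at}-e^{bt})/(a-b)$. Put
$$\Delta=a_{11}^2+8a_{12};$$
for Abel's law this is $(a-b)^2$.

\begin{thmi}[see \ref{num:end}]\label{thmi:Gor}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $a_{ij}=0$ for all $i,j\geq2$, and $\Delta$ is invertible.
\item[(ii)] The system $\eta_f$ extends to Gorenstein morphisms.
\item[(iii)] The contravariance of $X\mapsto\E^{BM}_{**}(X/B)$ for gci morphisms extends to Gorenstein morphisms.
\end{enumerate}
When they hold, both extensions are unique. The classes have degree $(2d,d)$ and are stable under Tor-independent base change.
\end{thmi}

So every $\KGL$-algebra has fundamental classes for all perfect morphisms, over singular bases as well. Motivic, \'etale and Betti cohomology and algebraic cobordism already fail for Gorenstein morphisms. The same proof applies to classical Chow groups with any nonzero ring of coefficients (Corollary~\ref{cor:chow}).

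The ample family is used for existence and uniqueness, and we do not know whether it can be dropped there. It does not restrict the negative statements, since one can always pass to an affine base.

\bigskip
\noindent\textbf{Comparison with previous works.}
The theorem of \cite{Deg} was extended to unoriented spectra by D\'eglise, Jin and Khan \cite{DJK}, and to quasi-smooth derived morphisms by Khan \cite{Kha}. Homotopy coherence is studied by D\'eglise, Feld and Jin \cite{DFJ}. These works stay within classical or derived complete intersections. Flat morphisms are treated in \cite[XVIII, 2.9]{SGA4} for \'etale cohomology, and by Abe \cite{Abe} for motivic cohomology.

The models for the existence part of Theorem~\ref{thmi:CM} are the orientation of perfect morphisms in the bivariant $K$-theory of \cite{FM}, and Jin's identification of $\KGL^{BM}_{**}(X/S)$ with $G$-theory for regular $S$ \cite{Jin}. The closest negative result we know is Levine's \cite{Lev2}: in algebraic cobordism, singular varieties have no fundamental classes compatible with lci pullback. That obstruction vanishes for Chow groups and for connective $K$-theory \cite{DL}, whereas ours does not.

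Several ideas are borrowed. The degenerations which convert algebras into modules, and Gorenstein algebras into bilinear forms, come from \cite{HJNTY} and \cite{HJNY}. The scheme of \ref{num:quadric} is a relative form of the quadrics of \cite{ADF}. The class $\xi$ of \ref{num:cone} is a version of the example of Dutta, Hochster and McLaughlin \cite{DHM}. We obtain it by localization in $K$-theory, following Levine \cite{Lev1} and Roberts and Srinivas \cite{RS}.

\subsection*{Outline of the paper}
Section~1 recalls the formalism and gives a way of removing supports. Section~2 constructs the classes. Section~3 derives the conditions on $F$. There we show that Gysin morphisms for finite morphisms of codimension $n$ factor through $K_0$ with supports, compare different values of $n$, and evaluate on a quadric cone. Section~4 proves uniqueness and concludes.

\section*{Notations and conventions}

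We use the framework of \cite{Deg}. Its category of noetherian schemes of finite dimension is assumed to contain every scheme of finite type over one of its objects. All our schemes, $B$ included, lie in this category and have an ample family of line bundles. An \emph{s-morphism} is a separated morphism of finite type. A \emph{gci} morphism is a regular closed immersion followed by a smooth s-morphism.

We write $\omega_f[d]$ for the relative dualizing complex of a Cohen--Macaulay morphism $f$, where $d$ is locally constant. Perfect, Cohen--Macaulay and Gorenstein morphisms are stable under composition and Tor-independent base change, and $d$ is additive (see \cite{AF}). For Gorenstein morphisms, $\omega_{fg}=\omega_g\otimes g^*\omega_f$. If $p$ is smooth, $pi$ lies in one of these classes if and only if $i$ does.

The Grothendieck group of perfect complexes on $X$ with support in $Z$ is denoted by $K_0^Z(X)$. We use three known results.
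\begin{enumerate}
\item[(K1)] Every scheme has a \emph{Jouanolou device}, that is, a torsor under a vector bundle whose total space is affine \cite[Prop.~4.4]{Wei}.
\item[(K2)] $K_0(X)$ is the Grothendieck group of vector bundles. For closed subsets $W\subset Z$, the sequence $K_0^W(X)\to K_0^Z(X)\to K_0^{Z-W}(X-W)$ is exact \cite[3.9, 5.1]{TT}.
\item[(K3)] Let $Z\subset X$ be a regular closed immersion of codimension $n$. Let $\cW(X,Z)$ be the exact category of coherent modules supported on $Z$ and of Tor-dimension at most $n$. Then $K_0(\cW(X,Z))\to K_0^Z(X)$ is an isomorphism (\cite[5.7]{TT}; a proof is given in \cite{HM}).
\end{enumerate}
Algebras are commutative, and $A\ltimes M$ is the split square-zero extension of $A$ by $M$.

\section{Bivariant theories and supports}

\subsection{Gysin morphisms}

\begin{num}
We abbreviate $\E^{BM}_{**}(X/S)$ to $\E(X/S)$. Thus $\E(X)=\E(X/X)$ is cohomology, and $\E(Z/X)$ is cohomology with support when $Z$ is closed in $X$. For s-morphisms $f:X\to S$ and $\varphi:T\to S$, and classes $x\in\E(X/S)$ and $t\in\E(T/S)$ one of which has even degree, one has
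\begin{equation}\label{eq:comm}
f^*(t).x=\varphi^*(x).t
\end{equation}
by \cite[2.2.8]{Deg}. The classes $\eta_f$ are stable under Tor-independent base change. Right multiplication by $\eta_f$ is bijective when $f$ is smooth \cite[3.1.1, 2.5.4]{Deg}.

We write $e(L)$ for the first Chern class, normalized so that $e(\cO(D))$ is the class of an effective Cartier divisor $D$. It is nilpotent. We put
$$\rho(x)=F(x,x)/x=2+a_{11}x+2a_{12}x^2+\cdots.$$
\end{num}

\begin{num}\label{num:H}
Fix $S$ and put $H(X)=\E(X/S)$. For $f$ gci, let $f^!=\eta_f.(-)$ be the Gysin morphism. The following properties hold.
\begin{enumerate}
\item[(H1)] $H$ is covariant for proper morphisms and contravariant for gci morphisms, and both operations are linear over cohomology. It takes finite disjoint unions to direct sums, and surjective closed immersions to isomorphisms.
\item[(H2)] Pushforwards and Gysin morphisms commute in Tor-independent squares.
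\item[(H3)] For an effective Cartier divisor $i:D\to X$, one has $i_*i^!=e(\cO(D))$. For a line bundle $N$ and $\pi:\Spec(\cO_X\ltimes N^\vee)\to X$, one has $\pi_*\pi^!=\rho(e(N))$.
\item[(H4)] $\pi^!$ is bijective if $\pi$ is an \emph{affine fibration}. By this we mean a smooth s-morphism which is an affine space over each part of some finite stratification of its target.
\end{enumerate}
For (H1), (H2) and the first formula of (H3), see \cite[1.2.4, 2.4.7, 3.3.7]{Deg}. In the second formula, the source of $\pi$ is twice the zero section of $N$. Its class is $\rho(e(N))$ times that of the zero section by \cite[3.1.5]{Deg}. For affine spaces, (H4) follows from homotopy invariance \cite[1.2.4]{Deg} and \eqref{eq:comm}. Smooth Gysin morphisms are induced by the purity isomorphism, so they commute with localization sequences, and the general case follows.

If $p$ is the projective bundle of a vector bundle of rank $r>0$, then $p^!$ is injective. Indeed, $p_*\big(e(\cO(1))^{r-1}.p^!(-)\big)$ is multiplication by a cohomology class which is Zariski locally $1$, and hence is a unit.
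\end{num}

\begin{num}\label{num:bc}
Let $\pi:S'\to S$ be a smooth s-morphism, and $\pi_X:X'\to X$ its base change. By \eqref{eq:comm}, $\pi^*(x).\eta_\pi=\pi_X^!(x)$. Therefore $\pi^*:\E(X/S)\to\E(X'/S')$ is bijective when $\pi_X$ is an affine fibration, and injective when $\pi_X$ is a flag bundle. The first case includes Jouanolou devices, and \'etale neighborhoods of a closed subscheme $X\subset S$.
\end{num}

\subsection{Removing supports}

\begin{num}\label{num:quadric}
Any closed subscheme $Z\subset X$ is the zero scheme of a section $s$ of a vector bundle $V$. Consider
$$\pi:\tilde X=\{(v,t)\in V^\vee\times\AA^1\mid v(s)=t(1-t)\}\longrightarrow X.$$
Over $X-Z$, this is Zariski locally an affine space. Over $Z$, it is the disjoint union of two copies $Z^0$ and $Z^1$ of $V^\vee|_Z$, given by $t=0$ and $t=1$. The derivative of $t(1-t)$ is invertible on both, so $\pi$ is smooth. Define
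$$\lambda_S:\E(Z/S)\longrightarrow\E(Z^0/S)\longrightarrow\E(\tilde X/S)$$
as the Gysin morphism followed by pushforward. Define also
$$\lambda:\E(Z/X)\longrightarrow\E(Z^0/\tilde X)\longrightarrow\E(\tilde X)$$
by taking the $Z^0$-component of $\pi^*$ and then forgetting the support.
\end{num}

\begin{lm}\label{lm:detect}
The maps $\lambda_S$ and $\lambda$ are injective. Their images are the kernels of restriction to $\tilde X-Z^0$.
\end{lm}

\begin{proof}
The morphisms $Z^0\to Z$ and $\tilde X-Z^0\to X$ are affine fibrations. So the first arrow of $\lambda_S$ is bijective, and $\E(\tilde X/S)\to\E((\tilde X-Z^0)/S)$ is surjective in all degrees. The localization sequence gives the claim for $\lambda_S$. Finally, $\lambda(x).\eta_\pi=\lambda_X(x)$ by \ref{num:bc}.
\end{proof}

\section{Fundamental classes}

In this section, we assume condition (i) of Theorem~\ref{thmi:Gor}. It includes the case $F=x+y-\beta xy$ with $\beta$ invertible, which we call the \emph{multiplicative case}.

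\subsection{A character with supports}

\begin{num}
Adjoin to $\E^{2*,*}(B)$ a root $a$ of $T^2-a_{11}T-2a_{12}$. Let $\E'$ be the bivariant theory obtained by this extension of scalars. The extension is free of rank two, so Section~1 applies to $\E'$. Put $b=a_{11}-a$ and $\delta=a-b$. Then $\delta^2=\Delta$, so $\delta$ is invertible. Consequently the invariants of the involution $\sigma$ of $\E'$ which exchanges $a$ and $b$ are exactly $\E$.

In the multiplicative case we may instead take $\E'=\E$, $a=0$, $b=-\beta$ and $\delta=\beta$. Everything below which does not involve $\sigma$ holds for this choice too.

Put $R(x)=1+\sum_{j\geq2}a_{1j}x^j$, $\chi_a(x)=R(x)+ax$ and $\chi_b(x)=R(x)+bx$. Then
$$F(x,y)=x\chi_a(y)+y\chi_b(x),\qquad\chi_a(x)-\chi_b(x)=\delta x.$$
\end{num}

\begin{lm}
One has $\chi_a(F(x,y))=\chi_a(x)\chi_a(y)$, and likewise for $\chi_b$.
\end{lm}

\begin{proof}
The associativity of $F$ reads
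$$x\big(\chi_a(F(y,z))-\chi_a(y)\chi_a(z)\big)=z\big(\chi_b(F(x,y))-\chi_b(x)\chi_b(y)\big).$$
So the left bracket is $z$ times a series in $y$. As it is symmetric, it equals $\gamma yz$ for a constant $\gamma$, and the right bracket is $\gamma xy$. The coefficient of $yz$ gives $\gamma=aa_{11}+2a_{12}-a^2=0$.
\end{proof}

Write $\chi_a(L)=\chi_a(e(L))$, and similarly for $b$. These are units, multiplicative in $L$. By the splitting principle, there is a unique natural ring homomorphism $\theta:K_0(X)\to\E'(X)$ such that $\theta(L)=\chi_a(L)/\chi_b(L)$ for line bundles. In the multiplicative case it is the classical Conner--Floyd map.

\begin{prop}\label{prop:theta}
The map $\theta$ extends to homomorphisms $\theta_Z:K_0^Z(X)\to\E'(Z/X)$, with values in degree $(0,0)$, such that:
\begin{enumerate}
\item they are $K_0(X)$-linear, and commute with pullback and with enlargement of $Z$;
\item $\sigma\theta_Z(\xi)=\theta_Z(\xi^\vee)$;
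\item if $i:Y\to X$ is a perfect closed immersion, $Z\subset Y$ is closed and $\xi\in K_0^Z(Y)$, then $\theta_Z(i_*\xi)=\theta_Z(\xi).\theta_Y(i_*\cO_Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $s$ as in \ref{num:quadric}. For $\xi\in K_0^Z(X)$, let $\xi^0$ be the $Z^0$-component of $\pi^*\xi$. By Lemma~\ref{lm:detect}, there is a unique class $\theta^s(\xi)\in\E'(Z/X)$ such that
$$\lambda(\theta^s(\xi))=\theta(\xi^0).$$
This construction is $K_0(X)$-linear, and commutes with pullback if $s$ is pulled back. It satisfies (2) because $\theta$ does, as one checks on line bundles. We note two further properties.
\begin{itemize}
\item The image of $\theta^s(\xi)$ in $\E'(X)$ is $\theta(\xi)$. To see this, pull back along the section $(v,t)=(0,0)$ of $\pi$.
\item If $Z=Z'\sqcup Z''$, then $\theta^s$ respects the two resulting decompositions. Indeed, if $\xi$ is supported on $Z'$, then $\theta^s(\xi)$ vanishes on $X-Z'$, so its $Z''$-component is zero.
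\end{itemize}
Now let $Z\subset Y$, where $Y$ is defined by a section $r$, with associated maps $\pi_r$ and $\lambda_r$. By these properties, $\lambda_r$ sends the image of $\theta^s(\xi)$ in $\E'(Y/X)$ to $\theta$ of the $Y^0$-component of $\pi_r^*\xi$. So that image is $\theta^r(\xi)$. Hence $\theta_Z=\theta^s$ is independent of $s$, and (1) holds.

To prove (3), assume first that $Z=Y$. By (K1), (K2) and \ref{num:bc}, we may suppose that $X$ is affine and that $\xi$ is the class of a vector bundle. Idempotent matrices lift to the henselization along $Y$. So after passing to an \'etale neighborhood of $Y$, we have $\xi=i^*\gamma$ with $\gamma\in K_0(X)$. Then $i_*\xi=\gamma.[\cO_Y]$, and (1) applies.

In general, construct $\pi:\tilde X\to X$ from $Z$, and let $\tilde\imath:\tilde Y\to\tilde X$ be the pullback of $i$. Then $\tilde Y$ is the scheme attached to $Z\subset Y$ by \ref{num:quadric}. The first case gives
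$$\lambda\big(\theta_Z(\xi).\theta_Y(\cO_Y)\big)
=\tilde\imath_*\big(\theta(\xi^0).\theta_{\tilde Y}(\cO_{\tilde Y})\big)
=\theta(\tilde\imath_*\xi^0)=\lambda(\theta_Z(i_*\xi)),$$
and $\lambda$ is injective.
\end{proof}

\subsection{The closed immersion case}

For a Gorenstein closed immersion $i:Y\to X$ of codimension $n$, put
$$\eta'_i=\delta^{-n}\chi_a(\omega_i).\theta_Y(\cO_Y)\in\E'(Y/X).$$

\begin{prop}\label{prop:closed}
The classes $\eta'_i$ lie in $\E(Y/X)$, form a system, and are stable under Tor-independent base change. If $i$ is regular, then $\eta'_i=\eta_i$.
\end{prop}

\begin{proof}
Associativity and base change follow from Proposition~\ref{prop:theta} and the corresponding properties of $\omega_i$. The dual of $\cO_Y$ is $i_*\omega_i[-n]$. Hence
$$\sigma(\eta'_i)=(-\delta)^{-n}\chi_b(\omega_i).(-1)^n\theta(\omega_i).\theta_Y(\cO_Y)=\eta'_i.$$

Suppose that $Y$ is a Cartier divisor. Then so is $Y^0\subset\tilde X$. With $x=e(\cO(Y^0))$, we get
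$$\lambda(\eta'_i)=\delta^{-1}\chi_a(x)\big(1-\chi_b(x)/\chi_a(x)\big)=x=\lambda(\eta_i).$$

Let now $i$ be any regular immersion. By \ref{num:bc}, we may assume that $X$ is affine and that the normal bundle extends to a vector bundle $V$ on $X$. Let $I$ be the ideal of $Y$. The map $V^\vee\to I/I^2$ lifts to $I$, and the lift is surjective near $Y$. After shrinking $X$, the immersion $i$ is therefore a Tor-independent base change of the zero section of $V$. So it suffices to treat that zero section. Over the flag bundle of $V$, it is a composite of divisors. We conclude by \ref{num:bc} and associativity.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:exist}
The system $\eta_f$ extends to Gorenstein morphisms, with the properties stated in Theorem~\ref{thmi:Gor}. In the multiplicative case, the system $\beta^{-d}\eta_f$ extends to perfect morphisms, with properties (1)--(3) of Theorem~\ref{thmi:CM}.
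\end{thm}

\begin{proof}
We treat the two cases together, writing $\kappa$ for the classes to be constructed. For a closed immersion $i:Y\to X$ in the class considered and a smooth s-morphism $p$, put $\kappa_i=\eta'_i$ and $\kappa_p=\eta_p$ in the first case. Put $\kappa_i=\theta_Y(\cO_Y)$ and $\kappa_p=\beta^{-d}\eta_p$ in the second. Each family is a system, stable under Tor-independent base change. By Proposition~\ref{prop:closed}, $\kappa_i$ has the prescribed value when $i$ is regular. In particular, $\kappa_s.\kappa_p=1$ for every section $s$ of $p$.

\emph{Smoothable morphisms.} Suppose that $f=pi$, with $i:X\to P$ a closed immersion and $p:P\to S$ a smooth s-morphism. Put $\kappa_f=\kappa_i.\kappa_p$. For a smooth s-morphism $q:Q\to S$, formula \eqref{eq:comm} gives
\begin{equation}\label{eq:swap}
\kappa_{X\times q}.\kappa_i.\kappa_p=\kappa_{i\times Q}.\kappa_{p\times q},
\end{equation}
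where products are taken over $S$.

Let $f=qj$ be a second factorization. Multiply \eqref{eq:swap} on the left by the class of the section $(1,j):X\to X\times Q$. This gives $\kappa_i.\kappa_p=\kappa_{(i,j)}.\kappa_{p\times q}$. By symmetry, $\kappa_f$ is well defined.

Let now $g:Y\to X$ be in our class, and suppose that $fg=qj$ with $j:Y\to Q$ a closed immersion. Multiply \eqref{eq:swap} on the left by the class of the closed immersion $(g,j):Y\to X\times Q$. This gives $\kappa_g.\kappa_f=\kappa_{fg}$.

\emph{Arbitrary morphisms.} Let $\pi:X'\to X$ be a Jouanolou device. As $X'$ is affine, it admits an immersion into some $\AA^N_S$, so $f\pi$ is smoothable. By (H4), there is a unique $\kappa_f$ such that $\kappa_\pi.\kappa_f=\kappa_{f\pi}$. It agrees with the previous class when $f$ is smoothable. It does not depend on $\pi$, since the fiber product of two devices is a device.

Given $g:Y\to X$, choose a device $\pi':Y'\to Y$ with a morphism $g':Y'\to X'$ over $g$. Then
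$$\kappa_{\pi'}.\kappa_g.\kappa_f=\kappa_{\pi g'}.\kappa_f=\kappa_{g'}.\kappa_{f\pi}=\kappa_{fg\pi'}=\kappa_{\pi'}.\kappa_{fg},$$
which proves associativity.

By (H4), base change and the excess formula reduce to smoothable morphisms, and then to closed immersions. For these, base change is already known. The excess formula follows from Proposition~\ref{prop:theta}(1) and (3), because the homology sheaves of the derived pullback of $\cO_X$ are the $\mathcal T_j$.
\end{proof}

\section{Gysin morphisms and the formal group law}

We now drop all assumptions on $F$, and put $H(X)=\E(X/B)$. Let $\cP$ be the class of Cohen--Macaulay morphisms or that of Gorenstein morphisms, between s-schemes over $B$. Throughout this section, we assume given additive maps $f^!$ for $f\in\cP$ which are functorial and extend those of \ref{num:H}.

\subsection{From algebras to modules}

\begin{num}\label{num:W}
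Let $Z\subset X$ be a regular closed immersion of codimension $n$, with ideal $I$, and put $\cW=\cW(X,Z)$. Every object of $\cW$ is a module over $A=\cO_X/I^m$ for large $m$, and $A$ belongs to $\cW$. A line bundle $L$ on $X$ defines an exact duality of $\cW$:
$$M^\sharp=\mathcal Ext^n(M,L)=\mathcal Hom_A(M,A^\sharp).$$
Locally, $M=M^{\sharp\sharp}$ embeds in a power of $A^\sharp$, which is an iterated extension of locally free $\cO_Z$-modules. So a function which is a nonzerodivisor on $\cO_Z$ is a nonzerodivisor on $M$.

Let $C$ be an algebra in $\cW$, that is, an $\cO_X$-algebra whose underlying module lies in $\cW$. Then $g:\Spec C\to X$ is Cohen--Macaulay, and it is Gorenstein if $C^\sharp$ is an invertible $C$-module. For instance, $C\ltimes C^\sharp$ is always Gorenstein. When $g\in\cP$, put
$$\br C=g_*g^!:H(X)\to H(Z).$$
Here (H1) identifies $H(Z)$ with $H$ of any thickening of $Z$. One has $\br{C\times C'}=\br C+\br{C'}$.
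\end{num}

\begin{lm}\label{lm:homotopy}
Let $\mathcal R$ be an algebra in $\cW(\AA^1_X,\AA^1_Z)$ such that $G:\Spec\mathcal R\to\AA^1_X$ lies in $\cP$. Then its fibers at $0$ and $1$ satisfy $\br{\mathcal R_0}=\br{\mathcal R_1}$.
\end{lm}

\begin{proof}
Let $p$ be the projection of $\AA^1$, and $k$ its section at $\epsilon\in\{0,1\}$. As $t-\epsilon$ is a nonzerodivisor on $\mathcal R$, the morphisms $G$ and $k$ are Tor-independent. Let $g$ and $k'$ be their base changes. By (H2) and functoriality,
$$k^!G_*G^!p^!=g_*k'^!G^!p^!=g_*g^!k^!p^!=\br{\mathcal R_\epsilon}.$$
By (H4), the map $k^!:H(\AA^1_Z)\to H(Z)$ is the inverse of $p^!$, so it does not depend on $\epsilon$.
\end{proof}

\begin{prop}\label{prop:nu}
In the Cohen--Macaulay case, there is a unique homomorphism
$$\nu_Z:K_0^Z(X)\to\Hom(H(X),H(Z))$$
such that $\nu_Z(C)=\br C$ for all algebras $C$ in $\cW$. In the Gorenstein case, there is for each $L$ a unique homomorphism $\nu_{Z,L}$ such that $\nu_{Z,L}(C)=\br{C\ltimes C^\sharp}$.
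\end{prop}

\begin{proof}
By (K3) we may work with $K_0(\cW)$. It is generated by algebras, since $[M]=[A\ltimes M]-[A]$. This gives uniqueness.

Write $v(C)$ for the prescribed value. It is additive on products. Let $C\subset C'$ be algebras in $\cW$ with $C'/C\in\cW$. The Rees algebra $\mathcal R=C+tC'[t]$ is an extension of $t(C'/C)[t]$ by $C[t]$. Its fibers are $C\ltimes(C'/C)$ and $C'$, and duality commutes with passage to these fibers. Lemma~\ref{lm:homotopy}, applied to $\mathcal R$ or to $\mathcal R\ltimes\mathcal R^\sharp$, gives
\begin{equation}\label{eq:rees}
v(C')=v\big(C\ltimes(C'/C)\big).
\end{equation}

For an $A$-module $M$ in $\cW$, put $\nu_A(M)=v(A\ltimes M)-v(A)$. For an $A$-algebra $C$ in $\cW$, formula \eqref{eq:rees} for the diagonal $A\subset A\times C$ gives $\nu_A(C)=v(C)$. In particular, $v(C)$ depends only on the underlying module of $C$.

The algebras $(A\ltimes M)\times(A\ltimes M')$ and $(A\ltimes(M\oplus M'))\times A$ have isomorphic underlying modules. So $\nu_A$ is additive on direct sums. If $0\to M'\to M\to M''\to0$ is exact in $\cW$, formula \eqref{eq:rees} for $A\ltimes M'\subset A\ltimes M$ gives $\nu_A(M)=\nu_A(M'\oplus M'')$. Finally, let $A'=\cO_X/I^{m'}$ with $m'\geq m$. Then
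$$\nu_A(M)=\nu_{A'}(A\oplus M)-\nu_{A'}(A)=\nu_{A'}(M).$$
So the maps $\nu_A$ define the required homomorphism.
\end{proof}

\begin{num}\label{num:formulas}
We record some formulas, each of which can be checked on algebras. The maps $\nu$ are compatible with enlargement of $Z$ in the same codimension. If $p$ is smooth, and if $k$ is a regular closed immersion with trivial normal bundle, then functoriality and (H2) give
\begin{equation}\label{eq:func}
\nu(p^*\xi)\circ p^!=p^!\circ\nu(\xi),\qquad\nu(k_*\xi)=\nu(\xi)\circ k^!.
\end{equation}
In the Gorenstein case, $L$ is pulled back along $p$ or $k$. For a line bundle $N$, we have
\begin{equation}\label{eq:twist}
\begin{aligned}
\nu_Z\big(\xi(1+N^\vee)\big)&=\rho(e(N)).\nu_Z(\xi),\\
\nu_{Z,L}\big(\xi(1+N^\vee)\big)&=\rho(e(N)).\nu_{Z,L\otimes N}(\xi).
\end{aligned}
\end{equation}
Indeed, if $\xi=[C]$, then $\xi(1+N^\vee)$ is the class of $C'=C\otimes(\cO\ltimes N^\vee)$. Moreover,
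$$C'\ltimes C'^\sharp\simeq\big(C\ltimes(C^\sharp\otimes N)\big)\otimes(\cO\ltimes N^\vee).$$
So both formulas follow from (H3). For the same reason, if $g:\Spec C\to X$ is Gorenstein, then
\begin{equation}\label{eq:gor}
\nu_{Z,L}(C)=g_*\circ\rho\big(e(\omega_g^\vee\otimes L^\vee)\big)\circ g^!.
\end{equation}
\end{num}

\subsection{Changing the codimension}

\begin{prop}\label{prop:codim}
Let $W\subset Z$ be closed and $\xi\in K_0^W(X)$. The following are equalities of maps $H(X)\to H(Z)$.
\begin{enumerate}
\item In the Cohen--Macaulay case, if $W$ is an effective Cartier divisor of $Z$, then $\nu_Z(\xi)=-a_{11}\,\nu_W(\xi)$.
\item In the Gorenstein case, suppose that $W$ is the intersection of two effective Cartier divisors $W_1$, $W_2$ of $Z$, and is regularly immersed of codimension $2$ in $Z$. Then $\nu_{Z,L}(\xi)=\Delta\,\nu_{W,L}(\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $p:\PP^1_X\to X$ be the projection and $k$ the section at infinity. Put $N=\cO(1)$ and $h=e(N)$, so that $h^2=0$. The divisor $Z'=\PP^1_W+k(Z)$ of $\PP^1_Z$ is regularly immersed of codimension $n+1$ in $\PP^1_X$. In $K_0^{Z'}(\PP^1_X)$, we have
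\begin{equation}\label{eq:koszul}
k_*\xi=p^*\xi.(1-N^\vee).
\end{equation}
Apply $p_*\circ\nu_{Z'}(-)\circ p^!$. Compute the left side with support $k(Z)$: by \eqref{eq:func}, it gives $\nu_Z(\xi)$. Compute the right side with support $\PP^1_W$: by \eqref{eq:func} and \eqref{eq:twist}, it gives $p_*(2-\rho(h))p^!\nu_W(\xi)$. Now $2-\rho(h)=-a_{11}h$, and $p_*hp^!=p_*k_*k^!p^!=1$.

(2) Use $p:(\PP^1\times\PP^1)_X\to X$, with the section $k=(\infty,\infty)$, the two bundles $N_1,N_2$ and their classes $h_1,h_2$. Let $f_j$ and $s_j$ be local equations of $W_j$ and of the $j$-th point at infinity. The sequence $(f_1s_1,f_2s_2)$ is regular on $p^{-1}(Z)$, since $f_2s_2$ is a nonzerodivisor modulo $f_1$ and modulo $s_1$. It defines a subscheme containing $k(Z)$ and $p^{-1}(W)$. With this support,
$$k_*\xi=p^*\xi.(1-N_1^\vee)(1-N_2^\vee)
=p^*\xi.\big(2(1+N_1^\vee N_2^\vee)-(1+N_1^\vee)(1+N_2^\vee)\big).$$
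Argue as in (1), using the line bundle $p^*L\otimes N_1^\vee\otimes N_2^\vee$. By \eqref{eq:twist}, the factor $2-\rho(h)$ is replaced by
$$2\rho(F(h_1,h_2))-\rho(h_1)\rho(h_2)=(a_{11}^2+8a_{12})h_1h_2.\qedhere$$
\end{proof}

\subsection{The quadric cone}

\begin{num}\label{num:cone}
Until the end of the next subsection, we consider the $B$-scheme
$$X=\{xy=zwu^2\}\subset\PP^2_{[x:y:u]}\times\AA^2_{z,w}.$$
It is a flat family of conics over $\AA^2$. Its fiber $Z$ over the origin is proper over $B$ and regularly immersed of codimension $2$. It is the union of the lines $\ell=\{x=0\}$ and $\ell'=\{y=0\}$. The Cartier divisor $W=\{x+y=0\}$ of $Z$ is supported at their intersection.

The subscheme $D=\{x=zw=0\}$ is a Cartier divisor of $X$: it is defined by $x$ where $u\neq0$, and by $zw$ where $y\neq0$. Put
$$Y_1=\{zw=0,\ z=w^2\},\qquad Y_2=\{zw=0,\ w=z^2\}$$
in $\AA^2$, so that $\cO_{Y_1}=\cO_B[w]/(w^3)$ and $\cO_{Y_2}=\cO_B[z]/(z^3)$. The schemes $Z_i=\ell\times Y_i$ are principal divisors of $D$. So they are regularly immersed of codimension $2$ in $X$, with dualizing sheaf $\cO(D)|_{Z_i}$. We put $L=\cO(-D)$.

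Each $\cO_{Z_i}$ has a filtration with three quotients $\cO_\ell$, and $\cO_\ell$ is perfect on $X-W$. By (K2), there is a class
$$\xi\in K_0^W(X)\quad\text{with image}\quad[\cO_{Z_2}]-[\cO_{Z_1}]\in K_0^Z(X).$$

On the other hand, consider the smooth surface $P=\{y=w=0\}\simeq\PP^1\times\AA^1$. In the coordinates $x,z$ of its chart $u=1$, the scheme $Z_i\cap P$ is defined by $x=z^i=0$. In particular $Z_i$ and $P$ are Tor-independent over $X$. Let $\alpha\in H(X)$ and $\alpha'\in H(X\times_BX)$ be the pushforwards of the fundamental classes of $P$ and $P\times_BP$. Write $\deg$ for pushforward to $H(B)=\E^{**}(B)$. By (H2) and (H3),
\begin{equation}\label{eq:deg}
\deg\br{\cO_{Z_i}}(\alpha)=i,\qquad\deg\br{\cO_{Z_i\times Z_j}}(\alpha')=ij\qquad(i,j\in\{1,2\}).
\end{equation}
\end{num}

\begin{prop}\label{prop:unit}
In the Cohen--Macaulay case, $a_{11}$ is invertible. In the Gorenstein case, $\Delta$ divides $2$.
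\end{prop}

\begin{proof}
In the first case, \eqref{eq:deg} and Proposition~\ref{prop:codim}(1) give
$$1=\deg\nu_Z(\xi)(\alpha)=-a_{11}\deg\nu_W(\xi)(\alpha).$$
In the second case, \eqref{eq:gor} and \eqref{eq:deg} give
$$\deg\nu_{Z\times Z,\,L\boxtimes L}(\xi\boxtimes\xi)(\alpha')=2\sum_{i,j}(-1)^{i+j}ij=2.$$
Apply Proposition~\ref{prop:codim}(2) to $W\times W=(W\times Z)\cap(Z\times W)$.
\end{proof}

\subsection{Symmetric forms and the prime $2$}

This subsection concerns the Gorenstein case. It is needed only when $2$ is not invertible in $\E^{**}(B)$.

\begin{num}
In the general setting of \ref{num:W}, a \emph{space} is an object $V$ of $\cW$ with a nondegenerate symmetric $A$-bilinear form $V\times V\to A^\sharp$, for large $m$. The Grothendieck--Witt group $GW(\cW)$ is the group of spaces under orthogonal sum, modulo the relations $[V]=[\hyp(J)]$ for Lagrangians $J\subset V$. Here $\hyp(J)=J\oplus J^\sharp$ is the hyperbolic space. It defines a homomorphism $\hyp:K_0(\cW)\to GW(\cW)$, whose cokernel is the Witt group. In the Witt group, $[V]=[J^\perp/J]$ for every admissible totally isotropic $J\subset V$. None of this requires $2$ to be invertible; see \cite[\S2]{Sch}.

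A \emph{self-dual algebra} is an $A$-algebra $C$ in $\cW$, with a linear map $\phi:C\to A^\sharp$ such that the form $\phi(cc')$ is nondegenerate. Such an algebra is Gorenstein.
\end{num}

\begin{lm}\label{lm:mu}
There is a homomorphism $\mu:GW(\cW)\to\Hom(H(X),H(Z))$ such that $\mu(C)=\br C$ for self-dual algebras, and $\mu\circ\hyp=\nu_{Z,L}$.
\end{lm}

\begin{proof}
For a space $V$, let $\Gamma(V)=A\oplus V\oplus A^\sharp$ be the graded algebra, in degrees $0,1,2$, whose product $V\times V\to A^\sharp$ is the form. It is self-dual, with underlying space $V\perp\hyp(A)$. Put $\mu_A(V)=\br{\Gamma(V)}-\br{\Gamma(0)}$.

Let $(C,\phi)$ be a self-dual algebra. On $C'=C\times\Gamma(0)$, consider the linear map
$$\phi'(c;r,l)=\phi(c)-\phi(r.1)+l\qquad(c\in C,\ r\in A,\ l\in A^\sharp).$$
Embed $A$ in $C'$ by the unit, $C$ by $c\mapsto(c;0,-\phi(c))$, and $A^\sharp$ by $l\mapsto(0;0,l)$. Then $C'=A\oplus C\oplus A^\sharp$, and the form defined by $\phi'$ is $C\perp\hyp(A)$. The subalgebra
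$$A[t]\oplus tC[t]\oplus t^2A^\sharp[t]\subset C'[t]$$
is therefore self-dual for $t^{-2}\phi'$. Its fibers are $\Gamma(C)$ and $C'$. Lemma~\ref{lm:homotopy} gives $\mu_A(C)=\br C$.

Thus the bracket of a self-dual algebra depends only on its underlying space. Comparing $\Gamma(V)\times\Gamma(V')$ with $\Gamma(V\perp V')\times\Gamma(0)$ shows that $\mu_A$ is additive. It follows, as in Proposition~\ref{prop:nu}, that it does not depend on $A$.

If $J\subset V$ is a Lagrangian, then $t^{-1}J[t]+tV[t]$ is a space over $\AA^1_X$, with fibers $\hyp(J)$ and $V$. Applying $\Gamma$ and Lemma~\ref{lm:homotopy}, we get $\mu_A(V)=\mu_A(\hyp(J))$. So $\mu$ is well defined. Finally, $\mu\circ\hyp$ and $\nu_{Z,L}$ agree on algebras, because $C\ltimes C^\sharp$ is self-dual with underlying space $\hyp(C)$.
\end{proof}

We return to \ref{num:cone}, and use the notation $p$, $k$, $N$, $Z'$ from the proof of Proposition~\ref{prop:codim}(1). We give $\cW(\PP^1_X,Z')$ the duality defined by $L'=p^*L\otimes N^\vee$.

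\begin{lm}\label{lm:witt}
The algebras $k_*\cO_{Z_1}$ and $k_*\cO_{Z_2}$ admit self-dual structures with the same class in the Witt group of $\cW(\PP^1_X,Z')$.
\end{lm}

\begin{proof}
Let $j:U\to X$ be the complement of the divisor $\{x+y=0\}$. It is an affine open immersion, and $Z\cap U$ is the disjoint union of $\ell\cap U$ and $\ell'\cap U$. Every $M\in\cW=\cW(X,Z)$ embeds in $j_*M_U$, by \ref{num:W}. For a coherent submodule $M$ of a module of the form $j_*G$, write $M(r)\subset j_*G$ for its twist by $r$ times the divisor.

\emph{Step 1: a Lagrangian over $U$.} On $\AA^2_B$, duality for modules which are finite locally free over $B$ is $\cO_B$-linear duality. Make $\cO_{Y_1}$ and $\cO_{Y_2}$ self-dual by taking the coefficients of $w^2$ and $z^2$. The elements $(w,z)$, $(w^2,0)$, $(0,z^2)$ span a submodule of $\cO_{Y_1}\perp-\cO_{Y_2}$. It is a Lagrangian, and an iterated extension of three copies of the structure sheaf of the origin.

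Near $\ell\cap U$, the function $zw$ trivializes $L$, and $Z_i$ is the preimage of $Y_i$. So these forms pull back to $Z_i\cap U$. They extend to self-dual structures on $\cO_{Z_i}$, because they differ by a unit of $\cO_{Y_i}$ from the structure given by the equation of $Z_i$ in $D$. Put $Z_3=\ell'\times Y_1$, which is also regularly immersed, and
$$V=\cO_{Z_1}\perp-\cO_{Z_2}\perp\hyp(\cO_{Z_3}).$$
The space $V_U$ has a Lagrangian $J_U$, equal to the preceding one along $\ell$, and to $\cO_{Z_3}$ along $\ell'$. It is an iterated extension of three copies of $\cO_{Z\cap U}$.

\emph{Step 2: a metabolic lattice.} Let $0\to M'_U\to G\to M''_U\to0$ be exact, with $M',M''\in\cW$. Choose a coherent $M\subset j_*G$ whose image is $M''$. For large $r$, we have $M(-r)\cap j_*M'_U\subset M'(r)$. Then $M(-r)+M'(r)$ is an extension of $M''(-r)$ by $M'(r)$. It lies in $\cW$ and restricts to $G$.

Since $\cO_Z\in\cW$, this shows that $J_U$ extends to some $J\in\cW$. Apply the same construction to $0\to J_U\to V_U\to J^\sharp_U\to0$. For large $r$, the form takes values in $A^\sharp$ on the resulting module $V'$. This module is an extension of $J(r)^\sharp$ by the totally isotropic submodule $J(r)$. By the five lemma, $V'$ is a space with Lagrangian $J(r)$, and $V'_U=V_U$.

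\emph{Step 3: comparison on $\PP^1_X$.} We use the classical discriminant form of a lattice. Let $M\subset j_*V_U$ belong to $\cW$ and restrict to $V_U$, and suppose that the form $q$ takes values in $A^\sharp$ on $M$. Thus $M\subset M^\sharp\subset j_*V_U$. Let $s$ be the section of $N$ which vanishes at infinity, and put
$$Q(M)=\operatorname{coker}\big(s:p^*M\otimes N^\vee\to p^*M^\sharp\big).$$
The map $s$ is injective, so $Q(M)\in\cW(\PP^1_X,Z')$. Dualizing this presentation shows that the polar part of $q/s$ makes $Q(M)$ a space.

Let $M_0\subset M$ be another such module. Then $p^*(M/M_0)\otimes N^\vee$ is an admissible totally isotropic submodule of $Q(M_0)$. Its orthogonal is the image of $p^*M^\sharp$, and the quotient is $Q(M)$. So $Q(M_0)$ and $Q(M)$ have the same Witt class. For large $r$, the module $M_0=V(-r)$ is contained in both $V$ and $V'$. Hence $Q(V)=k_*V$ has the same Witt class as $Q(V')=k_*V'$, which is zero. This proves the lemma.
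\end{proof}

\begin{prop}\label{prop:two}
In the Gorenstein case, $2$ and $a_{11}$ generate the unit ideal of $\E^{**}(B)$, and $\Delta$ is invertible.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:witt}, $[k_*\cO_{Z_2}]-[k_*\cO_{Z_1}]=\hyp(\zeta)$ for some $\zeta\in K_0^{Z'}(\PP^1_X)$. We work on $\PP^1_X\times_B\PP^1_X$, with support $Z'\times Z'$ and line bundle $L'\boxtimes L'$. The functors $-\boxtimes k_*\cO_{Z_j}$ are exact, and preserve spaces and hyperbolic spaces. So Lemma~\ref{lm:mu} and \eqref{eq:koszul} give
$$\sum_{i,j}(-1)^{i+j}\br{k_*\cO_{Z_i}\boxtimes k_*\cO_{Z_j}}
=\nu(\zeta\boxtimes k_*\xi)=\nu\big((\zeta\boxtimes p^*\xi)(1-N^\vee)\big),$$
where $N$ comes from the second factor. By \eqref{eq:twist}, the right side takes values in $2H+a_{11}H$, where $H=H(Z'\times Z')$. Evaluate at $(p\times p)^!\alpha'$ and take degrees. By \eqref{eq:deg}, the left side gives $1$. Hence $1\in(2,a_{11})$.

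By Proposition~\ref{prop:unit}, $\Delta$ divides $2$, and therefore also $a_{11}^2=\Delta-8a_{12}$. So $\Delta$ is a unit.
\end{proof}

\subsection{The formal group law}

\begin{thm}\label{thm:nec}
In the Cohen--Macaulay case, condition (i) of Theorem~\ref{thmi:CM} holds. In the Gorenstein case, condition (i) of Theorem~\ref{thmi:Gor} holds.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:unit} and~\ref{prop:two}, only the shape of $F$ remains to be found. Let $X=(\PP^m_B)^3$. Let $D_1,D_2,D_3$ be the pullbacks of hyperplanes of the three factors, with classes $x_1,x_2,x_3$. Then $H(X)$ is free of rank one over $\E^{**}(B)[x_1,x_2,x_3]/(x_i^{m+1})$. In $\cW(X,D_1+D_2)$, we have the exact sequence
$$0\to\cO_{D_2}(-D_1)\to\cO_{D_1+D_2}\to\cO_{D_1}\to0.$$
We apply $\nu$, push forward to $X$, use (H3), and let $m$ tend to infinity.

In the Cohen--Macaulay case, \eqref{eq:twist} gives $F(x_1,x_2)=x_1+(\rho(x_1)-1)x_2$. So $F$ has degree one in $x_2$. By symmetry, $F=x_1+x_2+a_{11}x_1x_2$.

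In the Gorenstein case, take $L=\cO(-D_1-D_2-D_3)$. Then \eqref{eq:twist} and \eqref{eq:gor} give
$$\rho(x_3)F(x_1,x_2)=\rho(F(x_2,x_3))\,x_1+\big(\rho(x_1)\rho(x_3)-\rho(F(x_1,x_3))\big)x_2.$$
No monomial on the right is divisible by $x_1^2x_2^2$. Hence $a_{ij}\rho(x_3)=0$ for $i,j\geq2$. Thus $a_{ij}$ is killed by $2$ and by $a_{11}$, and it vanishes by Proposition~\ref{prop:two}.
\end{proof}

\section{Uniqueness and applications}

\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
The gci contravariance of $H=\E(-/B)$ has at most one extension to Cohen--Macaulay morphisms, and at most one to Gorenstein morphisms. For a unit $u\in\E^{-2,-1}(B)$, the maps $u^{-d}f^!$ have at most one extension to perfect morphisms.
\end{thm}

\begin{proof}
Call an operator \emph{determined} if it is the same for all extensions. After composition with a Jouanolou device, any morphism factors as a closed immersion followed by a smooth morphism. By (H4), it suffices to show that $i^!$ is determined for closed immersions $i:Y\to X$. By Lemma~\ref{lm:detect}, followed by pullback to a Jouanolou device of $\tilde X$, it suffices in turn to show that $i_*i^!$ is determined whenever $X$ is affine.

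\emph{The Cohen--Macaulay case.} We may assume that $i$ has constant codimension $n$. The ideal of $Y$ has grade $n$. By prime avoidance, it contains a sequence $f_1,\dots,f_n$ all of whose subsequences are regular. Then $\cO_Y\in\cW(X,V(f_1,\dots,f_n))$. Applying Proposition~\ref{prop:codim}(1) $n$ times gives
$$(-a_{11})^n\,i_*i^!=\nu_X([\cO_Y]).$$
Here $a_{11}$ is invertible by Proposition~\ref{prop:unit}. The map $\nu_X$ on $K_0(X)$ is determined. Indeed, by \eqref{eq:func} and the injectivity of pullback to a flag bundle, it suffices to check this on a line bundle $N$. But $[N]=[\cO\ltimes N]-[\cO]$, and both algebras are gci.

\emph{The perfect case.} The proofs of Lemma~\ref{lm:homotopy} (for Rees algebras), Proposition~\ref{prop:nu} and the first formula of \eqref{eq:func} apply with $Z=X$, $A=\cO_X$, and $\cW$ the category of all coherent modules of finite Tor-dimension. They give $i_*i^!=\nu_X([\cO_Y])$, and $\nu_X$ is determined as before.

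\emph{The Gorenstein case.} After composing $i$ with the zero section of $\AA^1_X$ if necessary, we may assume that $n$ is even. For a line bundle $L$ on $X$, put $T_{i,L}=\rho(e(\omega_i^\vee\otimes L^\vee))\circ i^!$. If $X$ is affine, \eqref{eq:gor} and Proposition~\ref{prop:codim}(2) give
$$\Delta^{n/2}\,i_*T_{i,L}=\nu_{X,L}([\cO_Y]).$$
The right side is determined as before, and $\Delta$ is invertible. The reduction at the beginning of the proof, applied to these operators, shows that $T_{i,L}$ is determined for every $X$ and every $L$.

Let $\gamma\in H(Y)$ be the difference of the values of two extensions $i^!$ on some class. Put $v=e(\omega_i^\vee)$. Taking $L$ trivial gives $\rho(v)\gamma=0$. Passing to $\PP^1_X$ and taking $L=\cO(-1)$ gives $\rho(F(v,h))\,p^!\gamma=0$. Write $\rho(F(v,h))=\rho(v)+\rho_1(v)h$. Pushing forward along $p$, we get $\rho_1(v)\gamma=0$. The constant terms of $\rho$ and $\rho_1$ are $2$ and $a_{11}$, and $v$ is nilpotent. So $\gamma=0$ by Proposition~\ref{prop:two}.
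\end{proof}

\begin{num}\label{num:end}
\emph{Proof of Theorems \ref{thmi:CM} and \ref{thmi:Gor}.}
In both theorems, (ii) implies (iii) by setting $f^!=\eta_f.(-)$, and (iii) implies (i) by Theorem~\ref{thm:nec}. Theorem~\ref{thm:exist} shows that (i) implies (ii) in Theorem~\ref{thmi:Gor}, and that (i) implies (iv), with $u=\beta$, in Theorem~\ref{thmi:CM}. It also gives the listed properties. Condition (iv) implies (ii) by setting $\eta_f=u^d\kappa_f$.

The uniqueness of the Gysin morphisms is Theorem~\ref{thm:unique}. The class of $f:X\to S$ is the image of $1\in\E(S/S)$ under its Gysin morphism. So the uniqueness of the classes follows from the same theorem, applied over the base $S$. \qed
\end{num}

\subsection{Examples}

\begin{ex}
Every $\KGL$-algebra, with the induced orientation, satisfies the conditions of Theorem~\ref{thmi:CM}. Now give $\KGL[1/2]$ the orientation $e(L)=\beta^{-1}(L^{1/2}-L^{-1/2})$, where $\beta$ is the Bott element. Its formal group law is
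$$x\sqrt{1+\beta^2y^2/4}+y\sqrt{1+\beta^2x^2/4},$$
and $\Delta=\beta^2$. So its fundamental classes extend to Gorenstein morphisms, but not to Cohen--Macaulay morphisms.
\end{ex}

\begin{ex}
If $F$ is additive and $\E^{**}(B)\neq0$, then $\Delta=0$ and there is no extension to Gorenstein morphisms. This applies to motivic, \'etale, $\ell$-adic and Betti cohomology. It also applies to any oriented ring spectrum with an orientation-preserving map to one of these, such as algebraic cobordism.
\end{ex}

\begin{cor}\label{cor:chow}
Let $k$ be a field and $\Lambda$ a nonzero commutative ring. On quasi-projective $k$-schemes, the contravariance of $CH_*(-)\otimes\Lambda$ for lci morphisms does not extend to Gorenstein morphisms of finite Tor-dimension.
\end{cor}

\begin{proof}
The proof of Proposition~\ref{prop:two} involves only quasi-projective $B$-schemes. It uses only (H1)--(H3), property (H4) for $\AA^1$, the action of first Chern classes, and the element $1\in H(B)$. Chow groups have these properties, with $F=x+y$ and $H(k)=\Lambda$ \cite[\S\S2.5, 3.3, 6.2, 6.6]{Ful}. An extension would therefore make $\Delta=0$ invertible in $\Lambda$.
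\end{proof}

\end{document}
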